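\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Fields of definition and Hopf algebras]{Fields of definition, finite embedding problems, and Hopf algebras}
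\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which collections of fields occur as the fields of definition of a finite dimensional algebraic structure in characteristic zero. They are exactly the collections of fields over which a fixed finite Galois embedding problem has a solution. Every such collection already occurs for a pointed Hopf algebra, and for a two-cocycle on a Hopf algebra defined over $\Q$. More precisely, every finite gerbe over a finitely generated field is, up to a factor $B\mu_2$, the gerbe of forms of such an object. We also show that every instance of Noether's problem over $\CC$ is, stably, the rationality problem for the invariants of a component of the variety of Hopf algebras. As applications we obtain Hopf algebras which violate the Hasse principle for descent, and components whose moduli are not stably rational.
\end{abstract}
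\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic zero, and let $W$ be a finite dimensional $K$-vector space equipped with finitely many tensors. Algebras, Hopf algebras and comodule algebras are of this kind. In \cite{Meir}, Meir attached to $W$ a subfield $K_0\subseteq K$, its \emph{field of invariants}, and a Tannakian category over $K_0$ whose fiber functors are the forms of $W$. We consider three questions left by this description:
\begin{enumerate}
\item[1.] Which collections of extensions of $K_0$ can be the collection of all fields over which $W$ has a form?
\item[2.] Which of them occur for Hopf algebras, and for two-cocycles on Hopf algebras?
\item[3.] What can the field of invariants of a generic Hopf algebra be?
\end{enumerate}
The twisted group algebras and twisted Taft algebras of \cite{Meir} all have a form over $K_0$, and their generic forms live over Laurent polynomial rings. One might therefore expect descent to be simple for Hopf algebraic structures. We will see that it is as complicated as for arbitrary structures.

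By an \emph{embedding problem} over a field $k$ we mean a finite Galois extension $L/k$ together with a surjection of finite groups $\pi:\Delta\ra\Gal(L/k)$. A \emph{solution} over an extension $F$ of $k$ is a continuous homomorphism $\Gal(\bar F/F)\ra\Delta$ which lifts the restriction map $\Gal(\bar F/F)\ra \Gal(L/k)$. It is not required to be surjective. In Section \ref{reduction} we prove the following.

\begin{theorem}\label{main1}
For every structure $W$ there is an embedding problem over $K_0$ with the following property. For every extension $F$ of $K_0$, each solution over $F$ determines a form of $W$ over $F$, and each form of $W$ over $F$ arises in this way. In particular, $W$ has a form over $F$ if and only if the problem has a solution over $F$.
\end{theorem}

The automorphism group of $W$ may be any linear algebraic group. The point is that a single finite problem works for all fields $F$, including transcendental extensions of $K_0$.

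The forms of $W$ make up a gerbe $\G_W$ over $K_0$, and embedding problems correspond to finite gerbes (see Section \ref{prel}). The converse of Theorem \ref{main1} is proved in Section \ref{realization}.

\begin{theorem}\label{main2}
Let $k\subseteq K$ be finitely generated over $\Q$, and let $\E$ be a finite gerbe over $k$. There is a structure $W$ with $K_0=k$ and $\G_W\simeq\E\times B\mu_2$ of each of the following two kinds:
\begin{enumerate}
\item[1.] a pointed Hopf algebra over $K$ whose dimension is a power of $2$;
\item[2.] an $H$-comodule algebra ${}^{\alpha}H$, where $H$ is a finite dimensional Hopf algebra over $\Q$ and $\alpha$ is a two-cocycle with values in $K$.
\end{enumerate}
\end{theorem}

The factor $B\mu_2$ has no effect on the existence of forms. The two theorems thus answer Questions 1 and 2.

\begin{corollary}\label{main3}
Let $k\subseteq K$ be finitely generated over $\Q$. The following are equivalent for a collection of extensions of $k$:
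\begin{enumerate}
\item[1.] It consists of the fields of definition of some structure with field of invariants $k$.
\item[2.] The same holds with a pointed Hopf algebra as the structure.
\item[3.] The same holds with a twisted comodule algebra ${}^{\alpha}H$ as the structure.
\item[4.] It consists of the fields over which some embedding problem over $k$ has a solution.
\end{enumerate}
\end{corollary}

For Question 3, let $\mathcal V_n$ be the variety of Hopf algebra structures on $\CC^n$. Its irreducible components are stable under $GL_n$. In Section \ref{components} we prove:

\begin{theorem}\label{main4}
For every finite group $\Ga$ there are an integer $n$, an irreducible component $Z$ of $\mathcal V_n$ and a faithful permutation representation $U$ of $\Ga$ such that $\CC(Z)^{GL_n}\cong\CC(U)^{\Ga}$. In particular, $\CC(Z)^{GL_n}$ need not be stably rational.
\end{theorem}

The last assertion follows from Saltman's counterexamples to Noether's problem \cite{Saltman}. Semisimple Hopf algebras behave quite differently: there are finitely many in each dimension \cite{Stefan}, so each is defined over a number field.

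We now describe the closest earlier work. When $W$ has a form over $K_0$, Theorem \ref{main1} reduces to the existence of a finite subgroup $S\subseteq \Aut(W)$ for which $H^1(F,S)\ra H^1(F,\Aut(W))$ is always onto. This goes back to Chernousov, Gille and Reichstein \cite{CGR}. Lucchini Arteche \cite{LA} showed that nonabelian $H^2$-classes come from finite subgroups, and Demarche and Lucchini Arteche \cite{DLA} reduced the study of the Hasse principle for homogeneous spaces to finite stabilizers. Our proof of Theorem \ref{main1} adapts the torsion point argument of \cite{CGR} to gerbes, and the statement may be known to specialists. For the use of gerbes in the study of fields of moduli see \cite{BV}.

Theorem \ref{main2} is modeled on the theorem of Bragg and Lieblich \cite{BL} that every finite gerbe occurs in the moduli of curves. It also uses the idea behind Frucht's realization of finite groups by graphs \cite{Frucht}. The Hopf algebras themselves are not new. They are liftings of quantum linear spaces \cite{AS,BDG} and duals of supergroup algebras, and families of them were studied by Etingof and Gelaki \cite{EG}. Generic forms of the algebras ${}^{\alpha}H$ were introduced by Aljadeff and Kassel \cite{AK}.

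Our results have clear limits. Theorem \ref{main1} parametrizes the forms of $W$, but it does not say when two solutions give isomorphic forms. We also make no progress on the two classical problems about the generic form of $M_n$, the stable rationality of its center over $\CC$ and its cyclicity for prime $n$. For the present state of these see \cite{Belmans,BVdB}.

The paper is organized as follows. Section \ref{prel} contains preliminaries on structures and gerbes, and Section \ref{reduction} the proof of Theorem \ref{main1}. In Section \ref{families} we describe two families of structures and compute their isomorphisms. We use them to prove Theorem \ref{main2} in Section \ref{realization} and Theorem \ref{main4} in Section \ref{components}. Section \ref{examples} contains examples.

\section{Preliminaries}\label{prel}
All fields have characteristic zero.

\subsection{Gerbes}
By a \emph{gerbe} over $k$ we mean an algebraic stack $\G$ over $k$ which becomes isomorphic to $BG$, for a linear algebraic group $G$, over a finite extension of $k$. It is \emph{finite} if $G$ is finite. We use the following standard facts, for which see \cite{Giraud}.

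A morphism of gerbes over $k$ is an equivalence if it is an isomorphism on the automorphism groups at one geometric point. Gerbes over a base $\PP$ which are banded by a commutative group $\mathcal A$ are classified by $H^2(\PP,\mathcal A)$.

Suppose that we are given a closed normal subgroup $A_x\subseteq\Aut(x)$ for each object $x$ of $\G$, compatibly with isomorphisms and base change. Examples are the identity component and the unipotent radical. Then there is a gerbe $\G/\!\!/A$, with automorphism groups $\Aut(x)/A_x$, and a morphism $\G\ra\G/\!\!/A$. The fiber of this morphism over an $F$-point is a gerbe over $F$ with automorphism groups $A_x$ \cite[Theorem A.1]{AOV}.

\subsection{Structures}
Let $W$ be a structure of dimension $n$ over $K$. The systems of tensors of the same type on $\Q^n$ form a representation $X$ of $GL_n$, and $W$ determines an orbit $O\subseteq X_K$. Let $k_1$ be the smallest field of definition of $O$. It is finitely generated over $\Q$. An automorphism $\sigma$ of $K$ satisfies ${}^{\sigma}W\cong W$ if and only if it fixes $k_1$ pointwise.

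\begin{lemma}
The field $k_1$ is the field of invariants $K_0$ of \cite{Meir}.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.3]{Meir}, the structure $W$ is the specialization of a generic form along a $K_0$-homomorphism $\phi:B_W\ra K$, and all such specializations are isomorphic to $W$. If $\sigma$ fixes $K_0$, then ${}^{\sigma}W$ is the specialization along $\sigma\phi$, so $\sigma$ fixes $k_1$. Hence $k_1\subseteq K_0$.

Conversely, regard $O$ as a geometrically integral $k_1$-variety. Its generic point is a form of $W$ over $k_1(O)$. By \cite[Corollary 5.2]{Meir} we get $K_0\subseteq k_1(O)\cap K=k_1$.
\end{proof}

We put $\G_W=[O/GL_n]$. This is a gerbe over $K_0$. For an extension $F$ of $K_0$, the groupoid $\G_W(F)$ consists of the forms of $W$ over $F$. If it is nonempty we call $F$ a \emph{field of definition} of $W$. We will recognize $\G_W$ by means of the next lemma.

\begin{lemma}\label{recognize}
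Let $\mathcal X$ be a gerbe over $k\subseteq K$, and let $\mathcal X\ra[X/GL_n]_k$ be a morphism which sends $x\in\mathcal X(K)$ to $W$. Assume that $\Aut(x)\ra\Aut(W)$ is bijective, and that ${}^{\sigma}W\cong W$ holds only for automorphisms $\sigma$ of $K$ which fix $k$. Then $K_0=k$ and $\mathcal X\simeq\G_W$.
\end{lemma}
\begin{proof}
If $\sigma$ fixes $k$ then ${}^{\sigma}x\cong x$, and so ${}^{\sigma}W\cong W$. Together with the assumption this gives $K_0=k$. Since $\mathcal X$ is reduced and has a single geometric point, the morphism factors through $\G_W$. It is an isomorphism on automorphism groups, and so it is an equivalence.
\end{proof}

\subsection{Finite gerbes and embedding problems}
\begin{lemma}\label{presentation}
Every finite gerbe over $k$ is of the form $[Y/\Ga]$, where $\Ga$ is a nontrivial finite group and $Y$ is a finite \'etale $k$-scheme with an action of $\Ga$ which is transitive on $Y(\bar k)$.
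\end{lemma}
\begin{proof}
A point of the gerbe $\E$ over a finite extension $L$ gives a finite \'etale cover $\Spec L\ra\E$, say of degree $m$. The automorphism groups of $\E$ act freely on its fibers. So the associated morphism $\E\ra BS_m\ra BS_{m+1}$ is faithful. Take $\Ga=S_{m+1}$, and let $Y\ra\E$ be the corresponding $\Ga$-torsor. It is a finite \'etale $k$-scheme by faithfulness. The action is transitive because $\E$ has a single geometric point.
\end{proof}

Let $L$ be a finite Galois extension which splits $Y$, and fix $y\in Y(\bar k)$. Let $\Delta$ be the stabilizer of $y$ in $\Ga\times\Gal(L/k)$. By transitivity, $\Delta\ra\Gal(L/k)$ is onto. An $F$-point of $[Y/\Ga]$ is given by a continuous homomorphism $r:\Gal(\bar F/F)\ra\Ga$ and a point of $Y(\bar k)$ which is fixed by all the pairs $(r(\sigma),\sigma)$. After conjugating $r$ we may assume that this point is $y$. Hence the $F$-points of $[Y/\Ga]$ are the solutions over $F$ of the embedding problem $\Delta\ra\Gal(L/k)$, up to conjugation by the kernel.

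Every embedding problem $\pi:\Delta\ra\Gal(L/k)$ arises in this way. Take $\Ga=\Delta$ and $Y=\Spec L$, with $\Delta$ acting through $\pi$.

\section{Reduction to a finite gerbe, and a proof of Theorem \ref{main1}}\label{reduction}
We remove in turn the unipotent part, the semisimple part and the torus from the automorphism group. For a gerbe $\G$ we write $|\G(F)|$ for the set of isomorphism classes in $\G(F)$.

\begin{lemma}\label{unipotent}
Let $U$ denote the unipotent radical, and put $\G'=\G/\!\!/U$. Then $|\G(F)|\ra|\G'(F)|$ is bijective for every $F$.
\end{lemma}
\begin{proof}
Filter $U$ by its derived series. The morphism $\G\ra\G'$ is then a composite of morphisms whose fibers over $F$-points are gerbes banded by vector groups. A vector group has trivial $H^1$ and $H^2$ over $F$. So each fiber has exactly one $F$-point up to isomorphism.
\end{proof}

\begin{lemma}\label{normalizer}
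Assume that the identity components of the automorphism groups of $\G$ are reductive. There is a gerbe $\N$, whose automorphism groups have tori as identity components, and a morphism $\N\ra\G$ such that $|\N(F)|\ra|\G(F)|$ is onto for every $F$.
\end{lemma}
\begin{proof}
Let $\N$ be the stack of pairs $(x,T)$, where $x$ is an object of $\G$ and $T$ is a maximal torus of $\Aut(x)^0$. Maximal tori are geometrically conjugate. So over an extension where $\G=BG$, we have $\N=BN_G(T)$, and $N_G(T)^0=T$. Surjectivity holds because a connected linear algebraic group over $F$ has a maximal torus defined over $F$ \cite[Theorem 18.2]{Borel}.
\end{proof}

\begin{lemma}\label{torus}
For $\N$ as above there is a finite gerbe $\E$ and a morphism $\E\ra\N$ such that $|\E(F)|\ra|\N(F)|$ is onto for every $F$.
\end{lemma}
\begin{proof}
Dividing $\N$ by the identity components gives a finite gerbe $\PP$. Since these components are commutative, they descend to a torus $\T$ over $\PP$. The morphism $\N\ra\PP$ is a gerbe banded by $\T$. Let $\gamma\in H^2(\PP,\T)$ be its class.

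Choose a point of $\N$ over a finite extension $L$ of $k$, and enlarge $L$ so that the torus at this point is split. We obtain a finite \'etale cover $\Spec L\ra\PP$, of degree $d$ say, which kills $\gamma$ and splits $\T$. Restriction followed by corestriction is multiplication by $d$, and this has two consequences. First, $d\gamma=0$. Second, for every $F$ and every $w\in\PP(F)$, the torus $T_w=w^*\T$ is split by an \'etale $F$-algebra of degree $d$. By Hilbert's Theorem 90,
\begin{equation}\label{killed}
d\cdot H^1(F,T_w)=0.
\end{equation}

By the Kummer sequence, $\gamma$ is the image of a class $\gamma_1\in H^2(\PP,\T[d])$. Let $\gamma_2$ be the image of $\gamma_1$ in $H^2(\PP,\T[d^2])$. These two classes define finite gerbes $\E_1$ and $\E$, together with morphisms $\E_1\ra\E\ra\N$ over $\PP$.

Let $z\in\N(F)$, and let $w$ be its image in $\PP(F)$. The fiber of $\E_1\ra\N$ over $z$ is a torsor under $T_w/T_w[d]$. The fiber of $\E\ra\N$ over $z$ is the induced torsor under $T_w/T_w[d^2]$. Identify these two quotients with $T_w$, by multiplication by $d$ and by $d^2$ respectively. The natural map between them then becomes multiplication by $d$. By \eqref{killed} the second torsor is trivial, so $z$ lifts to $\E(F)$.
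\end{proof}

Combining the three lemmas gives the following.

\begin{proposition}\label{finite}
For every gerbe $\G$ over $k$ there is a finite gerbe $\E$ over $k$, together with surjections $|\E(F)|\ra|\G(F)|$ which are natural in the extension $F$ of $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{finite} to $\G_W$, and describe the points of $\E$ by an embedding problem as in Section \ref{prel}.
\end{proof}

\begin{corollary}
Let $K_0\subseteq F\subseteq F'$, and assume that the restriction map $\Gal(\bar F'/F')\ra\Gal(\bar F/F)$ has a continuous section. If $W$ has a form over $F'$, then it has a form over $F$.
\end{corollary}
\begin{proof}
Compose a solution over $F'$ with the section.
\end{proof}

\section{Two families of structures}\label{families}
Throughout this section $I$ is a finite ordered set, and $B=(b_{ij})_{i,j\in I}$ is a symmetric matrix over a commutative $\Q$-algebra $R$. For $S\subseteq I$ we write $x_S$ for the ordered product of the $x_i$ with $i\in S$, and similarly for other letters.

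\subsection{Pointed Hopf algebras}
Let $\La\subseteq4\Z^I$ be a subgroup of finite index. Put $C=\Z^I/\La$, written multiplicatively, and let $g_i\in C$ be the standard generators. The $g_i$ are distinct and nontrivial, and $g_ig_j$ is neither $1$ nor one of the $g_l$.

Let $H(\La,B)$ be the $R$-algebra generated by the group $C$ and by elements $x_i$, subject to
$$g_ix_j=-x_jg_i,\qquad x_ix_j+x_jx_i=b_{ij}(1-g_ig_j).$$
The subgroup $C^+$ of elements of even length is central. The algebra $H(\La,B)$ is a crossed product of $\Z/2$ with a Clifford algebra over $R[C^+]$. It is therefore free over $R$, with basis $\{cx_S\}$, where $c\in C$ and $S\subseteq I$.

Put $\Delta(g_i)=g_i\ot g_i$ and $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. The relations $g_ix_j=-x_jg_i$ alone imply that $v=x_ix_j+x_jx_i$ satisfies
\begin{equation}\label{anticomm}
\Delta(v)=v\ot1+g_ig_j\ot v,
\end{equation}
and $v=1-g_ig_j$ satisfies the same equation. So $H(\La,B)$ is a Hopf algebra, with antipode $x_i\mapsto-g_i^{-1}x_i$. On the basis we have
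\begin{equation}\label{coproduct}
\Delta(cx_S)=\sum_{T\subseteq S}\pm\, cg_{T}\,x_{S\setminus T}\ot cx_{T}.
\end{equation}
Thus the coalgebra is graded by $|S|$, with $R[C]$ in degree zero. When $R$ is a field, it is pointed and its group of group-like elements is $C$.

For a group-like element $g$ we write $P_g=\{v\mid\Delta(v)=v\ot1+g\ot v\}$.

\begin{lemma}\label{primitives}
Let $R=F$ be a field. Then $P_{g_i}=Fx_i\oplus F(1-g_i)$, and $P_g=F(1-g)$ for all other $g\in C$.
\end{lemma}
\begin{proof}
The space $P_g$ is graded. By \eqref{coproduct}, the component of $\Delta$ of bidegree $(m-1,1)$ sends distinct basis elements of degree $m\geq1$ to nonzero sums of disjoint sets of basis tensors. So this component is injective. For $m\geq2$ it vanishes on $P_g$, and hence $P_g$ is concentrated in degrees $0$ and $1$. In these degrees the claim is immediate from \eqref{coproduct}.
\end{proof}

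\begin{proposition}\label{isohopf}
Let $B$ and $B'$ have entries in a field $F$. The Hopf algebra isomorphisms $H(\La,B)\ra H(\La,B')$ are exactly the maps
$$g_i\mapsto g_{\tau i},\qquad x_i\mapsto t_ix_{\tau i},$$
where $\tau$ is a permutation of $I$ which preserves $\La$, and the scalars $t_i\in F^{\times}$ satisfy $b_{ij}=t_it_jb'_{\tau i,\tau j}$.
\end{proposition}
\begin{proof}
An isomorphism restricts to an automorphism of $C$. By Lemma \ref{primitives} this automorphism permutes the $g_i$, by some $\tau$ which must preserve $\La$. The image of $x_i$ lies in $P_{g_{\tau i}}$ and anticommutes with the $g_j$, so it is of the form $t_ix_{\tau i}$. Since $1-g_ig_j\neq0$, the remaining relations are preserved if and only if $b_{ij}=t_it_jb'_{\tau i,\tau j}$. The converse is clear.
\end{proof}

\subsection{Twisted comodule algebras}
Let a finite group $\Ga$ act on $I$. Let $D$ be the Hopf algebra of $\Q$-valued functions on $\Ga\times\{\pm1\}$. It is generated by the idempotents $\delta_\gamma$, for $\gamma\in\Ga$, and by the sign function $g$. Define $H_{\Ga,I}$ by adjoining to $D$ elements $x_i$ which commute with the $\delta_\gamma$ and satisfy
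$$gx_i=-x_ig,\qquad x_ix_j+x_jx_i=0,\qquad
\Delta(x_i)=x_i\ot1+\sum_{\gamma\in\Ga}g\delta_\gamma\ot x_{\gamma^{-1}i}.$$
This is the bosonization of an exterior algebra by $D$. It is a finite dimensional Hopf algebra over $\Q$ with coradical $D$.

Let $A(B)$ be the $R$-algebra generated by central orthogonal idempotents $\delta_\gamma$ with sum $1$, and by elements $w$ and $y_i$, subject to
$$w^2=1,\qquad wy_i=-y_iw,\qquad y_iy_j+y_jy_i=b_{ij}.$$
It has the basis $\{y_Sw^a\delta_\gamma\}$, where $a\in\{0,1\}$. The formulas
$$\rho(\delta_\gamma)=\sum_{\gamma_1\gamma_2=\gamma}\delta_{\gamma_1}\ot\delta_{\gamma_2},\qquad\rho(w)=w\ot g,$$
$$\rho(y_i)=y_i\ot1+\sum_{\gamma}w\delta_\gamma\ot x_{\gamma^{-1}i}$$
respect the relations, and they make $A(B)$ a right $H_{\Ga,I}$-comodule algebra.

In expanding $\rho(y_S)$ one never has to reorder two of the $y_i$. Therefore $x_Sg^a\delta_\gamma\mapsto y_Sw^a\delta_\gamma$ is an isomorphism of comodules $H_{\Ga,I}\ot R\ra A(B)$. Suppose that $R$ is a field. Then the coinvariants of $A(B)$ are the scalars. The isomorphism is an algebra map on the coradical, so it is convolution invertible \cite[Lemma 5.2.10]{Montgomery}. Hence $A(B)$ is cleft, and $A(B)\cong{}^{\alpha}H_{\Ga,I}$ for a two-cocycle $\alpha$ \cite[Theorem 7.2.2]{Montgomery}. As in \cite{Meir}, we regard it as a structure by means of its multiplication and the action of a $\Q$-basis of $H_{\Ga,I}^*$.

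\begin{proposition}\label{isococycle}
Let $B$ and $B'$ have entries in a field. The isomorphisms of comodule algebras $A(B)\ra A(B')$ are exactly the maps
$$\delta_\gamma\mapsto\delta_{\tau\gamma},\qquad w\mapsto\epsilon w,\qquad y_i\mapsto\epsilon y_{\tau i},$$
where $\tau\in\Ga$, $\epsilon=\pm1$ and $b_{ij}=b'_{\tau i,\tau j}$.
\end{proposition}
\begin{proof}
Let $\phi$ be an isomorphism. In each of the two algebras $A$, the subalgebra $\rho^{-1}(A\ot D)$ is spanned by the elements $w^a\delta_\gamma$. It is the regular $D$-comodule algebra, whose automorphisms are the left translations. So $\phi(\delta_\gamma)=\delta_{\tau\gamma}$ and $\phi(w)=\epsilon w$ for some $\tau$ and $\epsilon$.

It follows that
$$\rho(\phi(y_i))=\phi(y_i)\ot1+\epsilon\sum_\gamma w\delta_{\tau\gamma}\ot x_{\gam ma^{-1}i}.$$
The element $\epsilon y_{\tau i}$ satisfies the same equation. Thus $\phi(y_i)-\epsilon y_{\tau i}$ is coinvariant, and so it is a scalar. It anticommutes with $w$, so it is zero. The last relation now gives $b_{ij}=b'_{\tau i,\tau j}$. The converse is a direct check.
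\end{proof}

\section{Realization of finite gerbes, and a proof of Theorem \ref{main2}}\label{realization}
Write $\E=[Y/\Ga]$ as in Lemma \ref{presentation}. Choose a $k$-morphism $f:Y\ra\mathbb A^1$ which is injective on $Y(K)$. This is possible because $k$ is infinite. Choose also generators $c_1,\ldots,c_s$ of $k$ over $\Q$, with $s\geq1$. We encode $Y$ in a family of symmetric matrices $B(y)$, where $y\in Y$.

\subsection{Pointed Hopf algebras}
Let
$$I=\{0\}\sqcup(\Ga\times\{+,-\})\sqcup\{1,\ldots,s\},$$
with $\Ga$ acting by left translation on the middle part and trivially elsewhere. Take $\La=4\Z^I$. Fix an injective function $\lambda:\Ga\ra\Z_{>0}$. The entries of $B(y)$ off the diagonal are
$$b_{0,i}=1\quad(i\neq0),\qquad b_{(\gamma,+),(\gamma',-)}=\lambda(\gamma^{-1}\gamma'),\qquad b_{(\gamma,+),j}=-j,$$
and those on the diagonal are
$$b_{0,0}=1,\qquad b_{(\gamma,+),(\gamma,+)}=f(\gamma^{-1}y),\qquad b_{j,j}=c_j.$$
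Here $1\leq j\leq s$. All entries not determined by these rules and by symmetry are zero. Notice that $B(\tau y)_{\tau i,\tau j}=B(y)_{i,j}$ for $\tau\in\Ga$ and $i,j\in I$.

\begin{lemma}\label{graph}
Let $y\in Y(K)$ and $\sigma\in\Aut(K)$, and put $B=B(y)$ and $B'=\sigma(B)$. Assume that a permutation $\tau$ of $I$ and scalars $t_i\in K^\times$ satisfy $b_{ij}=t_it_jb'_{\tau i,\tau j}$. Then the $t_i$ are all equal to $1$ or all equal to $-1$, the permutation $\tau$ lies in $\Ga$, and $\sigma$ fixes $k$. If $\sigma$ is the identity, then $\tau y=y$.
\end{lemma}
\begin{proof}
The matrices $B$ and $B'$ agree off the diagonal. Since $\Ga\neq1$, the index $0$ is the only one whose row has no zero off the diagonal. So $\tau(0)=0$. The equations for $b_{0,0}$ and $b_{0,i}$ give $t_0^2=1$ and $t_i=t_0$. Hence $b_{ij}=b'_{\tau i,\tau j}$ for all $i$ and $j$.

The off-diagonal entries equal to $-j$ form a star with center $j$ and set of leaves $\Ga\times\{+\}$. There are at least two leaves. So $\tau$ fixes each $j$ and preserves $\Ga\times\{+\}$, and therefore it preserves $\Ga\times\{-\}$ too. Write $\tau(\gamma,\pm)=(a_\pm(\gamma),\pm)$. Since $\lambda$ is injective, we have $a_+(\gamma)^{-1}a_-(\gamma')=\gamma^{-1}\gamma'$ for all $\gamma$ and $\gamma'$. It follows that $a_+$ and $a_-$ are the same left translation, that is, $\tau\in\Ga$.

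The entries $b_{j,j}$ now give $\sigma(c_j)=c_j$, so $\sigma$ fixes $k$. If $\sigma$ is the identity, the entry at $((1,+),(1,+))$ gives $f(y)=f(\tau^{-1}y)$. Thus $\tau y=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, part 1]
The algebras $H(\La,B(y))$ form a family of Hopf algebras of dimension $8^{|I|}$ over $Y$. This family is equivariant for $\Ga\times\mu_2$. The group $\Ga$ permutes the generators, and $\mu_2$ acts trivially on $Y$ and by $x_i\mapsto-x_i$ on the fibers. So the family defines a morphism from $[Y/(\Ga\times\mu_2)]=\E\times B\mu_2$ to the stack of structures.

Fix $y\in Y(K)$ and put $W=H(\La,B(y))$. Then ${}^\sigma W\cong H(\La,\sigma(B(y)))$. By Proposition \ref{isohopf} and Lemma \ref{graph}, an isomorphism ${}^\sigma W\cong W$ can exist only if $\sigma$ fixes $k$, and $\Aut(W)=\mathrm{Stab}_\Ga(y)\times\mu_2$. Now apply Lemma \ref{recognize}.
\end{proof}

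\subsection{Two-cocycles}
\begin{proof}[Proof of Theorem \ref{main2}, part 2]
This time take $I=\Ga\sqcup\{1,\ldots,s\}$. Let $B(y)$ be the diagonal matrix with $b_{\gamma,\gamma}=f(\gamma^{-1}y)$ and $b_{j,j}=c_j$. The algebras $A(B(y))$ form a family of $H_{\Ga,I}$-comodule algebras over $Y$. It is equivariant for $\Ga\times\mu_2$, by the formulas of Proposition \ref{isococycle}.

Fix $y\in Y(K)$ and put $W=A(B(y))$. The elements of $\Ga$ fix the indices $1,\ldots,s$. So by Proposition \ref{isococycle}, an isomorphism ${}^\sigma W\cong W$ forces $\sigma(c_j)=c_j$ for all $j$. The same proposition and the injectivity of $f$ give $\Aut(W)=\mathrm{Stab}_\Ga(y)\times\mu_2$. Again Lemma \ref{recognize} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Conditions 2 and 3 each imply 1, and 1 implies 4 by Theorem \ref{main1}. An embedding problem defines a finite gerbe $\E$, and $\E\times B\mu_2$ has an $F$-point exactly when $\E$ has one. So 4 implies 2 and 3 by Theorem \ref{main2}.
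\end{proof}

\begin{remark}
A factor such as $B\mu_2$ cannot be avoided in part 1. The square of the antipode is a central automorphism of every Hopf algebra, and it is nontrivial unless the Hopf algebra is semisimple \cite{LR}. So a Hopf algebra without nontrivial central automorphisms is semisimple, and then $K_0$ is a number field.
\end{remark}

\section{Deformations, and a proof of Theorem \ref{main4}}\label{components}
We first show that the Hopf algebras $H(\La,B)$ have no deformations other than the obvious ones.

\begin{proposition}\label{versal}
Let $R=\CC[[t]]$. Let $H$ be a Hopf algebra over $R$, free of finite rank, with $H/tH=H(\La,B_0)$. Then $H\cong H(\La,B)$ for a symmetric matrix $B$ over $R$.
\end{proposition}
\begin{proof}
Put $H_0=H/tH$. For $c\in C$, let $e_c\in H_0^*$ be the functional which is $1$ on $c$ and $0$ on the other basis elements. By \eqref{coproduct}, the $e_c$ are orthogonal idempotents with sum $1$, and $e_aH_0^*e_b$ is dual to the span of those $bx_S$ for which $a=bg_S$.

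Lift the $e_c$ to orthogonal idempotents with sum $1$ in $H^*$, keeping the notation. We get a decomposition
$$H=\bigoplus_{a,b\in C}H_{a,b},\qquad H_{a,b}=(e_aH^*e_b)^*,\qquad\Delta(H_{a,b})\subseteq\bigoplus_{c\in C}H_{a,c}\ot H_{c,b}.$$
Here $H_{a,b}$ is free of rank one if $a=bg_S$ for some $S$, and is zero otherwise. Since $\La\subseteq4\Z^I$, we have $g_Sg_T=1$ only for $S=T=\emptyset$, and $g_Sg_T=g_i$ only for $\{S,T\}=\{\emptyset,\{i\}\}$.

The first of these facts gives $\Delta(H_{a,a})\subseteq H_{a,a}\ot H_{a,a}$. So the element $\hat a\in H_{a,a}$ which takes the value $1$ on $e_a$ is group-like, and it reduces to $a$. Conversely, a group-like element of $H$ is a character of $H^*$. It takes the value $1$ on exactly one $e_a$, and it is then equal to $\hat a$. Reduction modulo $t$ is therefore an isomorphism from the group of group-like elements of $H$ onto $C$. We identify these two groups.

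Let $z_i\in H_{g_i,1}$ be a lift of $x_i$. The second fact gives $\Delta(z_i)=r\,z_i\ot1+r'g_i\ot z_i$ with $r,r'\in R$. Evaluating on $e_1$ in the second factor, and on $e_{g_i}$ in the first, shows that $r=r'=1$. So $z_i\in P_{g_i}(H)$.

The abelian group $C$ acts on $P_{g_i}(H)$ by conjugation. Let $\hat x_i$ be the projection of $z_i$ to the eigenspace on which every $g_j$ acts by $-1$. Then $\hat x_i$ still lifts $x_i$. By \eqref{anticomm} we have $\hat x_i\hat x_j+\hat x_j\hat x_i\in P_{g_ig_j}(H)$.

The module $P_{g_ig_j}(H)$ is the kernel of a map of free $R$-modules, so it is a direct summand of $H$. Its reduction modulo $t$ therefore embeds in $P_{g_ig_j}(H_0)$. By Lemma \ref{primitives} and Nakayama's Lemma, $P_{g_ig_j}(H)=R(1-g_ig_j)$. Thus
$$\hat x_i\hat x_j+\hat x_j\hat x_i=b_{ij}(1-g_ig_j)$$
for a symmetric matrix $B$ over $R$ which lifts $B_0$. We obtain a map of Hopf algebras $H(\La,B)\ra H$. It is an isomorphism modulo $t$, and hence it is an isomorphism.
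\end{proof}

Next we choose $\La$ with a prescribed group of symmetries.

\begin{lemma}\label{lattice}
Let $\Ga$ be a finite group, acting on $I=\{0\}\sqcup(\Ga\times\{+,-\})$ by left translation. There is a subgroup $\La\subseteq4\Z^I$ of finite index whose stabilizer in the symmetric group of $I$ is $\Ga$.
\end{lemma}
\begin{proof}
Choose distinct odd primes $\ell_\eta$, one for each $\eta\in\Ga$. Let $\La_0$ be the set of all $a\in\Z^I$ such that
$$a_{(\gamma,+)}\equiv0\pmod 2,\qquad a_{(\gamma,+)}\equiv a_{(\gamma\eta,-)}\pmod{\ell_\eta}\qquad(\gamma,\eta\in\Ga).$$
Put $\La=4\La_0$. This subgroup is stable under $\Ga$.

By the Chinese Remainder Theorem, the reduction of $\La_0$ modulo each of these primes is the subspace defined by the congruences for that prime. Let $\tau$ be a permutation which preserves $\La$. Reducing modulo $2$, we see that $\tau$ preserves $\Ga\times\{+\}$. Reducing modulo $\ell_\eta$, we see that it preserves the set of pairs $\{(\gamma,+),(\gamma\eta,-)\}$, and hence that it fixes $0$. As this holds for all $\eta$, the permutation $\tau$ is a left translation.
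\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Take $I$ and $\La$ from Lemma \ref{lattice}, and put $n=2^{|I|}|C|$. Let $\Sym_I$ be the affine space of complex symmetric matrices indexed by $I$. Transporting the structure of $H(\La,B)$ by an element of $GL_n$ gives a morphism $GL_n\times\Sym_I\ra\mathcal V_n$. Let $Z$ be the closure of its image. It is irreducible.

Suppose that $Z$ is not a component. Then there is an irreducible curve in $\mathcal V_n$ which passes through some $H(\La,B_0)$ and is not contained in $Z$. Normalizing and completing, we get a $\CC[[t]]$-point of $\mathcal V_n$ through $H(\La,B_0)$ which does not factor through $Z$. This contradicts Proposition \ref{versal}.

Let $M=(\CC^\times)^I\rtimes\Ga$. By Proposition \ref{isohopf}, two points of $\Sym_I$ map to the same $GL_n$-orbit if and only if they lie in the same $M$-orbit. By Rosenlicht's theorem \cite{Rosenlicht}, the fields $\CC(\Sym_I)^M$ and $\CC(Z)^{GL_n}$ are the function fields of geometric quotients of dense open subsets. The induced rational map between these quotients is dominant and generically injective. So it is birational.

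It remains to compute $\CC(\Sym_I)^M$. On the open set where $b_{0,i}\neq0$ for all $i\in I$, we can rescale so that all the $b_{0,i}$ are equal to $1$. This rescaling is unique up to a common sign, which acts trivially. Hence the field of invariants of $(\CC^\times)^I$ is freely generated by the functions
$$u_{ij}=\frac{b_{ij}\,b_{0,0}}{b_{0,i}\,b_{0,j}},\qquad i,j\in I\setminus\{0\},\quad i\leq j.$$
The group $\Ga$ permutes these functions faithfully. If $U$ is the corresponding permutation representation, then $\CC(Z)^{GL_n}\cong\CC(U)^\Ga$.
\end{proof}

\section{Examples}\label{examples}
By Proposition \ref{finite} and Theorem \ref{main2}, for every gerbe $\G$ over a finitely generated field $k$ there is a pointed Hopf algebra with field of invariants $k$ whose fields of definition are the $F$ with $\G(F)\neq\emptyset$. We give three applications. Each of them holds equally for two-cocycles.

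\subsection{Homogeneous spaces and the Hasse principle}
Let $G$ be a linear algebraic group over $k$ such that $H^1(F,G)$ is trivial for all extensions $F$. Let $V$ be a homogeneous space under $G$. Then $[V/G]$ is a gerbe, and it has an $F$-point if and only if $V$ has one.

This applies to the Severi--Brauer variety of a central division algebra $A$, with $G=GL_1(A)$. We get a Hopf algebra whose fields of definition are the splitting fields of $A$. So the least degree of a field of definition over $K_0$ is unbounded for Hopf algebras, even when $K_0=\Q$.

It also applies to a torsor under any torus, since every torus is a quotient of a quasi-trivial one. Take $k=\Q$ and the torsor given by the norm equation $N(z)=25$ for the extension $\Q(\sqrt{13},\sqrt{17})$. It has points over all completions of $\Q$ but no rational point \cite[Exercise 5.3]{CF}. Hence there is a pointed Hopf algebra with field of invariants $\Q$ which has a form over $\mathbb R$ and over every $\Q_p$, but no form over $\Q$.

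\subsection{Quadratic forms}
Let $q=\langle a_1,\ldots,a_r\rangle$ be a nondegenerate quadratic form over $k$, with $r\geq3$. Put $z_1=a_1$ and $z_{r-1}=-a_r$. Then $q$ is isotropic over $F$ if and only if there are $z_2,\ldots,z_{r-2}\in F^\times$ such that $\langle z_{i-1},a_i\rangle$ represents $z_i$ for $2\leq i\leq r-1$. Indeed, these conditions imply by induction that $\langle a_1,\ldots,a_{r-1}\rangle$ represents $-a_r$. Conversely, the partial sums of a general isotropic vector with first coordinate $1$ provide such $z_i$.

The $i$-th condition says that the cup product $(z_{i-1}z_i)\cup(a_iz_i)$ vanishes in $H^2(F,\mu_2)$. Regard the square classes of $z_2,\ldots,z_{r-2}$ as a point of $B\mu_2^{r-3}$. These cup products then define a gerbe over $B\mu_2^{r-3}$ banded by $\mu_2^{r-2}$. Its total space is a finite gerbe over $k$, and it has an $F$-point exactly when $q_F$ is isotropic.

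In particular, for every $m$ there is a pointed Hopf algebra with field of invariants $\Q$ which has a form over $F$ if and only if $-1$ is a sum of $2^m$ squares in $F$.

\subsection{Forms over solvable extensions}
For a field $F$, let $F^{\mathrm{sol}}$ be its maximal prosolvable extension. The following statements are equivalent:
\begin{enumerate}
\item[1.] Every structure has a form over a solvable extension of its field of invariants.
\item[2.] Every finite dimensional pointed Hopf algebra has such a form.
\item[3.] The absolute Galois group of $F^{\mathrm{sol}}$ is projective for every field $F$ of characteristic zero.
\end{enumerate}
Clearly 1 implies 2. If 3 holds, then the embedding problem of Theorem \ref{main1} has a solution over $K_0^{\mathrm{sol}}$, and this gives 1. Assume 2. An embedding problem over $F^{\mathrm{sol}}$ comes from one over a finitely generated subfield $k$. By Theorem \ref{main2}, the latter has a solution over a solvable extension of $k$. This extension embeds in $F^{\mathrm{sol}}$, and 3 follows.

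Statement 3 is a weak form of Bogomolov's conjecture on absolute Galois groups (see \cite{Positselski}). To our knowledge it is open.

\end{document}
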